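\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\title{Energy Approach for Parabolic Equations\\ with Large, Highly Oscillatory, Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu and Bal proved that the heat equation with a large, imaginary, stationary ergodic potential homogenizes whenever the effective potential is finite. We give a short proof of their theorem, under the same hypotheses, that uses no stochastic calculus, martingale or central limit theorem. It rests on one energy inequality in $L^2$ of the probability space, in which the corrector is a free parameter. A bounded corrector, found by density, gives homogenization. The usual regularized corrector gives the error estimates for mixing and for long-range Gaussian potentials, now uniformly in time. We also include a condensed proof of the convergence to a stochastic equation for slowly decaying correlations.
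\end{abstract}

\section{Introduction}

A rapidly oscillating potential of mean zero can have a macroscopic effect on a diffusion if its amplitude is large enough. Depending on how fast its correlations decay, it acts in the limit either as a constant or as a noise. Gu and Bal \cite{GB} described both regimes for the equation
\begin{equation}
\partial_t u_\eps=\frac12\Delta u_\eps+\frac{i}{\eps^\gamma}V\Big(\frac x\eps\Big)u_\eps,\qquad u_\eps(0,x)=f(x),
\label{eq:main}
\end{equation}
where $V$ is a real stationary field on $\R^d$, $d\geq3$. Their principal result is that for $\gamma=1$ homogenization holds for every ergodic, square integrable potential whose effective constant is finite. The purpose of this paper is to prove that result, and the error estimates that accompany it, by an elementary argument.

Related equations have been studied by diagrammatic expansions \cite{Bal}, by probabilistic representations \cite{PP} and by multiscale analysis \cite{HPP}; see the survey \cite{BG}. The proof in \cite{GB} follows Kipnis and Varadhan \cite{KV}. It\^o's formula turns the Feynman-Kac exponent into a martingale plus a remainder, the ergodic theorem for the environment process controls the bracket, and the martingale central limit theorem gives the limit. The rates require in addition a quantitative martingale central limit theorem \cite{Mou} and pointwise estimates of singular convolutions. Other proofs of the Kipnis-Varadhan theorem \cite{CCG,Way} also pass through a limit theorem for martingales.

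The work closest to ours is that of Bal and Zhang \cite{BZ} on the elliptic version of \eqref{eq:main}. For bounded mixing potentials they obtain rates in $L^2(\R^d\times\Omega)$ from the classical two-scale ansatz $u_{hom}(1+i\eps\phi)$ of \cite{BLP}, with $\phi$ the regularized corrector. They use that $iV$ drops out of the energy identity, so that the residual need only be small in $H^{-1}$. We use the same mechanism. For ergodic potentials they give a separate compactness argument, which assumes that $V$ is bounded and has some Sobolev regularity.

The difficulty with general potentials is the product $V\phi$ in the residual. If $V$ is only square integrable and $\phi$ is the regularized corrector, this product is only known to be integrable. Our observation is that $\phi$ does not have to solve any equation. The energy estimate tolerates an error in the corrector equation that is small in $H^{-1}$, and finiteness of the effective constant says precisely that $V\in H^{-1}$. We may therefore take $\phi$ \emph{bounded and independent of $\eps$}, and the difficulty disappears. Reduction by density to the range of the generator is familiar from the martingale approach; see \cite{Way}. To get statements at a fixed point $x$, we work with one plane wave at a time, in $L^2(\Omega)$. This is the fibration used in stationary Floquet-Bloch theory \cite{BeG,DGS}.

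Section \ref{sec:result} contains the statements. The homogenization theorem is proved in full in Sections \ref{sec:energy} and \ref{sec:homo}, and the error estimates in Section \ref{sec:rate}. Section \ref{sec:spde}, which is independent of Section \ref{sec:proof}, treats the stochastic limit. The Appendix contains one moment bound.

We write $\E$ for the average over the medium and $\E_B$ for the average over a standard Brownian motion $B$ with $B_0=0$. The density of $B_s$ is $q_s$. The inner product and norm of the complex space $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The symbol $\les$ hides a constant independent of $\eps$, and $a\wedge b$ is the minimum of $a$ and $b$.

\section{Main results}
\label{sec:result}

As in \cite{GB}, the solution of \eqref{eq:main} for $f\in\C_b(\R^d)$ is by definition
\begin{equation}
u_\eps(t,x)=\E_B\Big\{f(x+B_t)\exp\Big(\frac{i}{\eps^\gamma}\int_0^tV\Big(\frac{x+B_s}{\eps}\Big)ds\Big)\Big\}.
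\label{eq:FK}
\end{equation}

\subsection{Homogenized limit and error estimate}

Here $\gamma=1$. The medium is a probability space $(\Omega,\mathcal F,\Pb)$ with a jointly measurable, measure-preserving, ergodic action $\{\tau_x\}$ of $\R^d$. We identify a random variable $F$ with the field $F(x)=F\circ\tau_x$. The unitary group $T_xF=F\circ\tau_x$ is assumed strongly continuous. Its spectral resolution, its generator and the Laplacian are
\[
T_x=\int_{\R^d}e^{ik\cdot x}U(dk),\qquad D=\int_{\R^d}ik\,U(dk),\qquad L=-\frac12\int_{\R^d}|k|^2U(dk).
\]
Thus $e^{sL}F=\E_B\{F(B_s)\}$. Ergodicity means that $U(\{0\})F=\E\{F\}$, or equivalently that $\ker L$ consists of the constants. The potential $V\in L^2(\Omega)$ is real with mean zero, and $R(x)=\E\{V(0)V(x)\}$.

\begin{assumption}
$m:=\langle V,(-L)^{-1}V\rangle=\int_{\R^d}2|k|^{-2}\langle U(dk)V,V\rangle$ is finite.
\label{ass:finite}
\end{assumption}

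In the notation of \cite{GB}, $m=\sigma^2/2$. Let $u_{hom}(t,x)=e^{-mt}\E_B\{f(x+B_t)\}$, which solves $\partial_tu_{hom}=\frac12\Delta u_{hom}-mu_{hom}$ with initial condition $f$.

\begin{theorem}[Homogenization]
Under Assumption \ref{ass:finite}, for all $f\in\C_b(\R^d)$, $t>0$ and $x\in\R^d$, we have $u_\eps(t,x)\to u_{hom}(t,x)$ as $\eps\to0$, in $L^2(\Omega)$ and hence in probability.
\label{thm:homo}
\end{theorem}

Rates are obtained under either of the two hypotheses considered in \cite{GB}. Each of them implies Assumption \ref{ass:finite}.

\begin{assumption}
$\E\{V^6\}<\infty$, and there is a decreasing function $\rho$, decaying faster than every power, with the following property. If two compact sets are at distance at least $\ell$, and $F_1,F_2\in L^2(\Omega)$ are real, centered and measurable with respect to the values of $V$ on the first and second set respectively, then $|\E\{F_1F_2\}|\leq\rho(\ell)\|F_1\|\|F_2\|$.
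\label{ass:mixing}
\end{assumption}

\begin{assumption}
$V$ is Gaussian, and $|R(x)|\leq C_R(1+|x|)^{-\beta}$ for some $\beta\in(2,d)$.
\label{ass:gauss}
\end{assumption}

\begin{theorem}[Error estimate]
Let $d\geq3$. Put $\nu=d$ under Assumption \ref{ass:mixing} and $\nu=\beta$ under Assumption \ref{ass:gauss}. For $f\in\C_c^\infty(\R^d)$, $t>0$, $x\in\R^d$ and $\eps\leq\frac12$,
\[
\|u_\eps(t,x)-u_{hom}(t,x)\|\leq C\,(1+t\wedge m^{-1})\,\|\hat f\|_{L^1}
\begin{cases}
\eps^{\frac\nu2-1}&2<\nu<4,\\
\eps\sqrt{|\log\eps|}&\nu=4,\\
\eps&\nu>4.
\end{cases}
\]
The constant $C$ depends only on $d,\rho,\E\{V^6\}$ in the first case, and on $d,\beta,C_R$ in the second.
\label{thm:rate}
\end{theorem}

This contains both error estimates of \cite{GB}, which have the same rates in $L^1(\Omega)$ with the factor $1+t$.

\subsection{Stochastic limit}

Let $\alpha_1,\dots,\alpha_d\in(0,1)$ with $\alpha:=\sum_j\alpha_j<2$, and put $K(x)=\prod_j|x_j|^{-\alpha_j}$. Here $\gamma=\alpha/2$.

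\begin{assumption}
$V=\Phi(g)$, where $g$ is a centered stationary Gaussian field of unit variance. Its covariance satisfies $|R_g(x)|\les\prod_j(1\wedge|x_j|^{-\alpha_j})$, and $R_g(x)\sim c_dK(x)$ as $\min_j|x_j|\to\infty$. Moreover $\E\{V^2\}<\infty$, $\E\{V\}=0$ and $V_1:=\E\{g(0)V(0)\}\neq0$.
\label{ass:long}
\end{assumption}

Let $\dot W$ be the centered generalized Gaussian field with covariance $K$. Following \cite{GB,HNS}, the Stratonovich solution of $\partial_tu=\frac12\Delta u+iV_1\sqrt{c_d}\,\dot Wu$ with initial condition $f$ is defined by
\begin{equation}
u_{spde}(t,x)=\E_B\{f(x+B_t)e^{iV_1\sqrt{c_d}\,Y}\},\qquad Y=\lim_{\delta\to0}\int_0^t(q_\delta*\dot W)(x+B_s)ds.
\label{eq:spde}
\end{equation}
The limit is in mean square, and we check below that it exists.

\begin{theorem}
Under Assumption \ref{ass:long}, for all $f\in\C_b(\R^d)$, $t>0$ and $x\in\R^d$, $u_\eps(t,x)$ converges in distribution to $u_{spde}(t,x)$.
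\label{thm:spde}
\end{theorem}

\subsection{Remarks}

The proof of Theorem \ref{thm:homo} uses only the spectral theorem, the Markov property of $B$, bounded perturbation of a semigroup and Gronwall's lemma. It works in every dimension. It needs neither a spectral density nor local boundedness of $V$.

The central limit theorem for Brownian motion in random scenery at a fixed time is a consequence of the argument: take $f=1$ and replace $V$ by its multiples. The invariance principle in path space, which \cite{KV} also provides, is not obtained and is not needed. For the fluctuations of $u_\eps-u_{hom}$, which show that the rates for mixing potentials are sharp in general, see \cite{GB2}.

The new argument concerns Theorems \ref{thm:homo} and \ref{thm:rate}. Theorem \ref{thm:spde} is included for completeness, and its proof is a shortened form of the one in \cite{GB}.

\section{Proof of homogenization and error estimate}
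\label{sec:proof}

\subsection{Plane waves and the energy inequality}
\label{sec:energy}

Fix $\xi\in\R^d$ and let $\kappa=m+\frac12|\xi|^2$. For the initial condition $f(x)=e^{i\xi\cdot x}$ we have $u_{hom}(t,x)=e^{i\xi\cdot x-\kappa t}$ and $u_\eps(t,x)=e^{i\xi\cdot x}\,T_{x/\eps}w(t)$, where
\[
w(t)=\E_B\{e^{i\xi\cdot B_t+iX_t}\}\in L^2(\Omega),\qquad X_t=\frac1\eps\int_0^tV(B_s/\eps)ds.
\]
Hence, for this initial condition and every $x$,
\begin{equation}
\|u_\eps(t,x)-u_{hom}(t,x)\|=\|w(t)-e^{-\kappa t}\|.
\label{eq:plane}
\end{equation}
We measure residuals in the $H^{-1}$ norm of the macroscopic scale,
\[
[F]_\eps^2:=\langle(1-\eps^{-2}L)^{-1}F,F\rangle=\int_{\R^d}\frac{\langle U(dk)F,F\rangle}{1+\frac12|k/\eps|^2}.
\]
The integral formula gives, whenever the left sides are defined,
\begin{equation}
[F]_\eps\leq\|F\|,\qquad [(-L)^{1/2}F]_\eps\leq\eps\|F\|,\qquad [\xi\cdot DF]_\eps\leq\sqrt2\,|\xi|\,\eps\|F\|.
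\label{eq:norm}
\end{equation}

\begin{proposition}
Let $V\in L^2(\Omega)$ be real and let $m\geq0$ be any number. For every $\phi\in\Dom(L)$ with $V\phi\in L^2(\Omega)$, and all $t>0$ and $\xi\in\R^d$,
\begin{equation}
\|w(t)-e^{-\kappa t}\|\leq C(1+t\wedge m^{-1})\Big((1+m)\,\eps\|\phi\|+\frac1\eps[V+L\phi]_\eps+[V\phi-m]_\eps\Big),
\label{eq:energy}
\end{equation}
where $C$ is an absolute constant.
\label{prop:energy}
\end{proposition}

\begin{proof}
We may assume that $V$ is bounded. Indeed, replacing $V$ by $V_n=V1_{|V|\leq n}$ changes $w(t)$ by at most $t\eps^{-1}\|V-V_n\|$ in norm, because $|e^{ia}-e^{ib}|\leq|a-b|$. The right side of \eqref{eq:energy} also passes to the limit, because $V_n\to V$ and $V_n\phi\to V\phi$ in $L^2(\Omega)$.

\emph{The equation.} Consider the nonnegative self-adjoint operator
\[
A=\frac12\int_{\R^d}|\xi+k/\eps|^2U(dk)=\frac12|\xi|^2-\frac i\eps\,\xi\cdot D-\frac1{\eps^2}L,\qquad \Dom(A)=\Dom(L).
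\]
It satisfies $e^{-sA}F=\E_B\{e^{i\xi\cdot B_s}F(B_s/\eps)\}$. The identity $e^{iX_t}=1+i\int_0^te^{i(X_t-X_s)}dX_s$ and the Markov property give
\[
w(t)=e^{-tA}1+\frac i\eps\int_0^te^{-sA}\,Vw(t-s)\,ds.
\]
This is Duhamel's equation for the semigroup generated by $-A+iV/\eps$, a bounded perturbation of $-A$ \cite[Section 3.1]{Pazy}. Its bounded solution is unique by Gronwall's lemma. Since $1\in\Dom(A)$, it follows that $w$ is $\C^1$, takes values in $\Dom(A)$, and solves $w'=(-A+iV/\eps)w$.

Put $z(s)=w(s)-e^{-\kappa s}(1+i\eps\phi)$. Then $z(0)=-i\eps\phi$ and $z'=(-A+iV/\eps)z+e^{-\kappa s}r$, where
\begin{equation}
r=(\kappa-A+iV/\eps)(1+i\eps\phi)=\frac i\eps(V+L\phi)-(V\phi-m)+i\eps m\phi-\xi\cdot D\phi.
\label{eq:residual}
\end{equation}

\emph{The estimate.} Fix $t$ and let $\mu=\kappa+1/t$. Since $V$ is real, it does not contribute to the derivative of $\|z\|^2$. Using $2|\langle r,z\rangle|\leq\langle(\mu+A)z,z\rangle+\langle(\mu+A)^{-1}r,r\rangle$, we find
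\[
\frac{d}{ds}\|z\|^2=-2\langle Az,z\rangle+2e^{-\kappa s}\,\mathrm{Re}\langle r,z\rangle\leq\mu e^{-\kappa s}\big(\|z\|^2+b^2\big),\qquad b^2:=\frac{\langle(\mu+A)^{-1}r,r\rangle}{\mu}.
\]
As $\int_0^t\mu e^{-\kappa s}ds\leq2$, Gronwall's lemma applied to $\|z\|^2+b^2$ gives $\|z(t)\|\leq e(\eps\|\phi\|+b)$.

It remains to bound $b$. Let $c=\frac12\wedge(m+1/t)$, so that $c^{-1}\leq2+t\wedge m^{-1}$. We have $\mu\geq c(1+|\xi|^2)$. The inequality $|\xi|^2+|\xi+k/\eps|^2\geq\frac12|k/\eps|^2$ shows that $\mu+A\geq c(1-\eps^{-2}L)$. Therefore, by \eqref{eq:residual} and \eqref{eq:norm},
\[
b\leq\frac{[r]_\eps}{c\sqrt{1+|\xi|^2}}\leq\frac1c\Big(\frac1\eps[V+L\phi]_\eps+[V\phi-m]_\eps+(m+\sqrt2)\,\eps\|\phi\|\Big).
\]
Since $\|w(t)-e^{-\kappa t}\|\leq\|z(t)\|+\eps\|\phi\|$, this proves \eqref{eq:energy}.
\end{proof}

\subsection{Homogenization: proof of Theorem \ref{thm:homo}}
\label{sec:homo}

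By Assumption \ref{ass:finite}, $V=(-L)^{1/2}\eta$ for some $\eta\in L^2(\Omega)$ with mean zero and $\|\eta\|^2=m$. The operator $S=(-L)^{1/2}(1-L)^{-1}$ is bounded and self-adjoint, and its kernel consists of the constants. So $\eta$ lies in the closure of its range. Since bounded functions are dense in $L^2(\Omega)$, for any $\delta>0$ there is a bounded $h$ with $\|Sh-\eta\|\leq\delta$. We apply Proposition \ref{prop:energy} with
\[
\phi=(1-L)^{-1}h=\int_0^\infty e^{-s}\,\E_B\{h(B_s)\}\,ds,
\]
which is bounded and does not depend on $\eps$.

The first term in \eqref{eq:energy} tends to zero with $\eps$. For the second, $V+L\phi=(-L)^{1/2}(\eta-Sh)$, so $\eps^{-1}[V+L\phi]_\eps\leq\delta$ by \eqref{eq:norm}. For the third, dominated convergence and ergodicity give $[F]_\eps\to\|U(\{0\})F\|=|\E\{F\}|$ for each fixed $F\in L^2(\Omega)$. Hence
\[
\lim_{\eps\to0}[V\phi-m]_\eps=|\E\{V\phi\}-m|=|\langle Sh-\eta,\eta\rangle|\leq\delta\sqrt m.
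\]
As $\delta$ is arbitrary, $\|w(t)-e^{-\kappa t}\|\to0$. By \eqref{eq:plane} and linearity, the theorem holds when $f$ is a finite linear combination of plane waves.

Such combinations are dense in $L^2(q_t(y-x)dy)$, because a finite measure with vanishing Fourier transform is zero. Moreover, both $u_\eps(t,x)$ and $u_{hom}(t,x)$ are linear in $f$ and bounded in modulus by $\int|f(y)|q_t(y-x)dy$. The theorem follows for every $f\in\C_b(\R^d)$.\qed

\subsection{Error estimate: proof of Theorem \ref{thm:rate}}
\label{sec:rate}

Under either assumption there is an even function $\Psi\geq|R|$ such that
\begin{equation}
\big|\Cov\big(V(x_1)V(x_2),V(x_3)V(x_4)\big)\big|\leq\Psi(x_1-x_3)\Psi(x_2-x_4)+\Psi(x_1-x_4)\Psi(x_2-x_3)
\label{eq:four}
\end{equation}
and
\begin{equation}
\|q_s*\Psi\|_\infty\les(1+s)^{-\nu/2}.
\label{eq:decay}
\end{equation}
In the mixing case, Lemma \ref{lem:four} gives \eqref{eq:four} with a bounded integrable $\Psi$, and \eqref{eq:decay} follows from $q_s\les s^{-d/2}$. In the Gaussian case, Wick's formula gives \eqref{eq:four} with $\Psi=|R|$. This function is bounded, and \eqref{eq:decay} follows from the scaling identity $\|q_s*|\cdot|^{-\beta}\|_\infty=s^{-\beta/2}\|q_1*|\cdot|^{-\beta}\|_\infty$, whose right side is finite since $\beta<d$.

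Since $\langle e^{sL}V,V\rangle=(q_s*R)(0)$ and $\nu>2$, we have $m=\int_0^\infty(q_s*R)(0)ds\les1$. Set
\[
\Lambda=\int_0^\infty(1\wedge\eps^2s)(1+s)^{-\nu/2}ds.
\]
Splitting the integral at $s=\eps^{-2}$ shows that $\Lambda$ is of order $\eps^{\nu-2}$, $\eps^2|\log\eps|$ or $\eps^2$ according as $\nu<4$, $\nu=4$ or $\nu>4$. We show that each of the three terms in \eqref{eq:energy} is $O(\sqrt\Lambda)$.

Let $G=\int_0^\infty e^{-\eps^2s}q_s\,ds$ be the Green's function of $\eps^2-\frac12\Delta$. Then $G*G=\int_0^\infty se^{-\eps^2s}q_s\,ds$, so \eqref{eq:decay} gives
\begin{equation}
\|G*\Psi\|_\infty\les1,\qquad \eps^2\|G*G*\Psi\|_\infty\les\Lambda.
\label{eq:green}
\end{equation}
This time we take the regularized corrector $\phi=(\eps^2-L)^{-1}V=\int G(y)V(y)dy$. Both $V$ and $\phi$ lie in $L^4(\Omega)$, so $V\phi\in L^2(\Omega)$. Since $V+L\phi=\eps^2\phi$, the first two terms in \eqref{eq:energy} are controlled by $\eps\|\phi\|$, and
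\[
\eps^2\|\phi\|^2=\eps^2(G*G*R)(0)\les\Lambda.
\]
The third term is at most $|\E\{V\phi\}-m|+[F]_\eps$, where $F=V\phi-\E\{V\phi\}$. We have
\[
|\E\{V\phi\}-m|=\int_0^\infty(1-e^{-\eps^2s})(q_s*R)(0)\,ds\les\Lambda\les\sqrt\Lambda.
\]
Next, apply \eqref{eq:four} at the points $(0,y,x,x+y')$ and integrate against $G(y)G(y')$. This gives $|\E\{F(0)F(x)\}|\leq\Psi(x)(G*G*\Psi)(x)+(G*\Psi)^2(x)$. Using $\int G\Psi=(G*\Psi)(0)$, $\int G\,(G*\Psi)=(G*G*\Psi)(0)$ and \eqref{eq:green}, we obtain
\[
[F]_\eps^2=\eps^2\int_{\R^d}G(x)\,\E\{F(0)F(x)\}\,dx\leq2\eps^2\|G*\Psi\|_\infty\|G*G*\Psi\|_\infty\les\Lambda.
\]
Thus \eqref{eq:plane} is at most $C(1+t\wedge m^{-1})\sqrt\Lambda$, uniformly in $\xi$. Writing $f(x)=(2\pi)^{-d}\int\hat f(\xi)e^{i\xi\cdot x}d\xi$ and applying Minkowski's inequality finishes the proof.\qed

\section{Proof of convergence to SPDE}
\label{sec:spde}

Let $B,B'$ be Brownian motions that are either equal or independent. For a function $H$ put
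\[
Q_H(B,B')=\int_0^t\int_0^tH(B_s-B'_{s'})\,ds\,ds'.
\]
Since every $\alpha_j<1$, scaling gives $\E_B\{K(B_s-B'_{s'})\}\les|s-s'|^{-\alpha/2}$. As $\alpha<2$, $Q_K$ is integrable. By dominated convergence,
\begin{equation}
|H_\eps|\les K\ \text{ and }\ H_\eps\to\theta K\ \text{a.e.}\quad\Longrightarrow\quad\E_B\{|Q_{H_\eps}-\theta Q_K|\}\to0.
\label{eq:dct}
\end{equation}

\subsection{The limiting noise}

By scaling in each coordinate, $K=p*p$, where $p(y)$ is a positive multiple of $\prod_j|y_j|^{-(1+\alpha_j)/2}$. We may therefore realize $\dot W$ as $p*\zeta$ for a white noise $\zeta$. Let $h_B(y)=\int_0^tp(y-x-B_s)ds$. Tonelli's theorem gives $\int h_Bh_{B'}\,dy=Q_K(B,B')$, so $h_B\in L^2(\R^d)$ almost surely. The integral in \eqref{eq:spde} equals $\zeta(q_\delta*h_B)$, which converges in mean square to $Y=\zeta(h_B)$. In particular, given several independent paths $B^j$, the corresponding variables $Y^j$ are jointly Gaussian and centered, with covariances $Q_K(B^j,B^l)$.

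\subsection{Stochastic limit: proof of Theorem \ref{thm:spde}}

We begin with Taqqu's reduction \cite{Taq}. The Hermite expansion of $V-V_1g$ starts at degree two, so the covariance of this field is bounded in modulus by $\E\{V^2\}R_g^2$. Apply \eqref{eq:dct} to $H_\eps=\eps^{-\alpha}R_g^2(\cdot/\eps)$, for which $\theta=0$. Together with $|e^{ia}-e^{ib}|\leq|a-b|$, this shows that replacing $V$ by $V_1g$ in \eqref{eq:FK} changes $u_\eps(t,x)$ by $o(1)$ in $L^2(\Omega)$. So we may assume $V=V_1g$.

Take independent Brownian motions $B^1,\dots,B^N$, and fix $n\leq N$. Let $(f_j,\varsigma_j)=(f,1)$ for $j\leq n$ and $(f_j,\varsigma_j)=(\bar f,-1)$ for $j>n$. With $H_\eps=\eps^{-\alpha}R_g(\cdot/\eps)$, integrating out the Gaussian field gives
\[
\E\big\{u_\eps(t,x)^n\,\overline{u_\eps(t,x)}^{\,N-n}\big\}=\E_B\Big\{\prod_{j=1}^Nf_j(x+B_t^j)\exp\Big(-\frac{V_1^2}2\sum_{j,l=1}^N\varsigma_j\varsigma_l\,Q_{H_\eps}(B^j,B^l)\Big)\Big\}.
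\]
The same formula holds for $u_{spde}$, with $c_dQ_K$ in place of $Q_{H_\eps}$. The exponent is nonpositive, so \eqref{eq:dct} with $\theta=c_d$ shows that all mixed moments converge. All the variables take values in the disc of radius $\|f\|_\infty$, and convergence in distribution follows from the Stone-Weierstrass theorem.\qed

\appendix
\section{Technical lemma}

The following bound is due to Hairer, Pardoux and Piatnitski \cite{HPP}. We give a condensed version of their proof.

\begin{lemma}
Under Assumption \ref{ass:mixing}, the bounds $|R|\leq\Psi$ and \eqref{eq:four} hold with $\Psi(x)=C(1+|x|)^{-d-1}$, where $C$ depends only on $d$, $\rho$ and $\E\{V^6\}$.
\label{lem:four}
\end{lemma}

\begin{proof}
The first bound follows from $|R(x)|\leq\rho(|x|)\|V\|^2$. For the second, let
\[
\ell=\max(|x_1-x_3|,|x_2-x_4|)\wedge\max(|x_1-x_4|,|x_2-x_3|).
\]
The right side of \eqref{eq:four} is at least $C^2(1+\ell)^{-2d-2}$, so it suffices to bound the covariance by a multiple of $\rho(\ell/3)$.

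Join two indices $j\neq l$ when $|x_j-x_l|<\ell/3$. Two points in one component of this graph are at distance less than $\ell$, and points in different components are at distance at least $\ell/3$. By the definition of $\ell$, the graph is not connected, and its components are neither $\{1,3\},\{2,4\}$ nor $\{1,4\},\{2,3\}$. If they are $\{1,2\},\{3,4\}$, mixing bounds the covariance by $\rho(\ell/3)\E\{V^4\}$. Otherwise some index is isolated. Then mixing and H\"older's inequality give
\[
\Big|\E\Big\{\prod_{j=1}^4V(x_j)\Big\}\Big|\leq\rho(\ell/3)\|V\|\|V^3\|,\qquad|R(x_1-x_2)R(x_3-x_4)|\leq\rho(\ell/3)\|V\|^4,
\]
and the covariance is at most the sum of these two bounds.
\end{proof}

\end{document}
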